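# Primitive uniquely $K_r$-saturated graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A graph is *uniquely $K_r$-saturated* if it contains no $K_r$ and every new edge creates exactly one $K_r$. It is *$r$-primitive* if, in addition, it has no dominating vertex. The $3$-primitive graphs are the Moore graphs of diameter two, and it has been conjectured that for each $r$ there are only finitely many $r$-primitive graphs. We disprove this for every $r\ge 10^6$ by showing that every partial solution can be completed: a $K_r$-free graph in which each new edge creates at most one $K_r$ is an induced subgraph of an $r$-primitive graph of every sufficiently large order. We also prove that, for $r\ge4$, an $r$-primitive graph on $n$ vertices has at least $n^{1+1/(r-2)^2}/16$ edges.

## §1. Introduction

Graphs are finite and simple. We write $e(G)$ for the number of edges of $G$, $G[A]$ for the subgraph induced by $A$, $\overline{K_n}$ for the edgeless graph on $n$ vertices, and $G*H$ for the join of $G$ and $H$. A *clique* is a set of pairwise adjacent vertices, and a *non-edge* is a pair of distinct nonadjacent vertices. A vertex is *dominating* if it is adjacent to all other vertices.

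A graph is *$F$-saturated* if it is $F$-free and every new edge creates a copy of $F$. The least number of edges in such a graph on $n$ vertices is $sat(n,F)$. Erdős, Hajnal, and Moon [7] showed that $sat(n,K_r)$ is attained only by $K_{r-2}*\overline{K_{n-r+2}}$. Kászonyi and Tuza [12] used joins with a clique to prove that $sat(n,F)=O(n)$ for every $F$. Bohman, Fonoberova, and Pikhurko [1] showed that such joins are asymptotically optimal for complete multipartite $F$, and Chen [3] proved that they give the exact value $sat(n,K_{2,3})=2n-3$. See [5] for a survey. All these constructions rest on dominating vertices, and it is natural to ask what is possible without them.

In the graph of Erdős, Hajnal, and Moon, every new edge creates exactly one $K_r$. An $F$-saturated graph in which every new edge creates exactly one copy of $F$ is *uniquely $F$-saturated*. Cooper, Lenz, LeSaulnier, Wenger, and West [4] proved that there are exactly ten uniquely $C_4$-saturated graphs. Wenger and West [13] proved that there are only finitely many uniquely $C_t$-saturated graphs for each $t\ge6$.

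For cliques, adding or deleting a dominating vertex passes between uniquely $K_{r-1}$-saturated and uniquely $K_r$-saturated graphs. The classification therefore reduces to the *$r$-primitive* graphs, those which are uniquely $K_r$-saturated and have no dominating vertex. The $3$-primitive graphs are the Moore graphs of diameter two, and there are finitely many of them by the theorem of Hoffman and Singleton [11]. Hartke and Stolee [9] found sporadic examples with $4\le r\le7$, and two infinite families of Cayley graphs in which $r$ grows with the order. Gyárfás, Hartke, and Viss [8] constructed infinite families of primitive $k$-uniform hypergraphs for $4\le k<r\le2k-3$. For graphs, the main question of [9] is the following conjecture, usually attributed to Cooper.

**Conjecture.** *For each $r\ge3$ there are only finitely many $r$-primitive graphs.*

To our knowledge it has been decided only for $r=3$. We show that it fails for all large $r$, and we determine the induced subgraphs of $r$-primitive graphs.

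A *completion* of a non-edge $xy$ is a set of $r$ vertices whose only non-edge is $xy$. Call a graph *$r$-admissible* if it is $K_r$-free and each non-edge has at most one completion. Every induced subgraph of an $r$-primitive graph is $r$-admissible.

**Theorem 1.** *Let $r\ge10^6$. A graph $H$ is an induced subgraph of an $r$-primitive graph if and only if $H$ is $r$-admissible. Moreover, if $H$ is $r$-admissible and $n$ is sufficiently large in terms of $r$ and $H$, then at least $2^{n^2/(20r^2)}$ pairwise nonisomorphic $r$-primitive graphs on $n$ vertices contain $H$ as an induced subgraph.*

Every $K_{r-1}$-free graph is $r$-admissible. Thus, for fixed $r\ge 10^6$, the $r$-primitive graphs occur in every large order and have unbounded chromatic number. We have not optimized the constant $10^6$, and we do not decide the conjecture for $4\le r<10^6$.

Although primitive graphs are plentiful, they cannot be sparse.

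**Theorem 2.** *If $r\ge4$, then every $r$-primitive graph on $n$ vertices has at least $\frac1{16}n^{1+1/(r-2)^2}$ edges.*

Deleting dominating vertices and applying Theorem 2 and [11] gives the following consequence. For fixed $r$ and $C$ and large $n$, no uniquely $K_r$-saturated graph other than $K_{r-2}*\overline{K_{n-r+2}}$ has $n$ vertices and at most $Cn$ edges.

We give the construction in Section 2, describe its large cliques in Section 3, and prove Theorem 1 in Sections 4 and 5. Section 6 contains the proof of Theorem 2.

## §2. The construction

Fix $r\ge10^6$ and an $r$-admissible graph $H$, and let $n$ be large. Add between $1$ and $6r$ isolated vertices to $H$ so that $p=|V(H)|$ is congruent to $n$ modulo $6r$. The graph $H$ remains $r$-admissible. Put $N=(n-p)/(6r)$.

Our graph $G$ will contain disjoint cliques $Q_j$, called hubs. Each hub has $r-t$ vertices for some $t\le6$ and is completely joined to a set $L_j$. A completion will consist of a hub and $t$ vertices of $L_j$. The hubs give rise to non-edges of their own, so we place them inside the structure whose non-edges they complete. A random choice will exclude unwanted cliques.

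**Layers and cells.** Let $I$ be a set of size $N$, and let
$$V(G)=V(H)\cup X,\qquad X=\mathbb Z_{2r}\times\{0,1,2\}\times I,\qquad G[V(H)]=H.$$
The vertex $(s,c,i)$ has *layer* $s$, *position* $c$, *index* $i$, and *type* $(s,c)$. We write $V_\tau$ for the set of vertices of type $\tau$, and $\tau_i$ for its member with index $i$.

Two vertices in the same layer are adjacent exactly when they have the same index. Hence each $V_\tau$ is independent, and each layer induces $N$ disjoint triangles. A *cell* is the set of nine pairs between two such triangles in different layers. **Every cell will contain exactly one non-edge.**

The *cluster* of $s$ consists of the sixteen layers $s+2^e-1$, $0\le e\le15$. Two distinct layers are *linked* if they lie in a common cluster. The differences $2^e-2^{e'}$ with $e\ne e'$ are distinct modulo $2r$. So two linked layers lie in exactly one common cluster, and each layer is linked to $240$ others.

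For a type $\tau=(s,c)$, define its five *assistants* to be the types
$$\tau^\ell=(s+2^{5c+\ell}-1,\ 1),\qquad 1\le\ell\le5.$$
The fifteen assistants of the three types of layer $s$ lie in the other fifteen layers of its cluster, one in each. They all have position $1$.

**Tasks.** A *task* $\mu$ has a set $U_\mu\subseteq X$, which is a union of types, an integer $t_\mu$, and a set $J_\mu\subseteq I$ of indices. Each $j\in J_\mu$ has an *anchor set* $A(j)\subseteq V(H)$. There are five kinds of tasks.

- **(a)** For each type $\tau$, a task with $U_\mu=V_\tau$ and $t_\mu=2$.
- **(b)** For each pair of layers, a task with $U_\mu$ the union of these layers and $t_\mu=6$.
- **(c)** For each pair of types $\tau,\sigma$ in the same layer, a task with $U_\mu$ consisting of the types $\tau,\tau^1,\tau^2,\sigma,\sigma^1,\sigma^2$, and $t_\mu=6$.
- **(d)** For each type $\tau$, a task with $U_\mu$ consisting of the types $\tau,\tau^3,\tau^4,\tau^5$, and $t_\mu=5$.
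- **(e)** One task with $U_\mu=\emptyset$ and $t_\mu=2$.

A task of kind (a), (b), or (c) has a single index $j$, with $A(j)=\emptyset$. A task of kind (d) has one index $j$ for each $v\in V(H)$, with $A(j)=\{v\}$. The task of kind (e) has one index $j$ for each non-edge $uv$ of $H$ having no completion in $H$, with $A(j)=\{u,v\}$.

There are $2r^2+17r+1<3r^2$ tasks. Each $U_\mu$ contains at most six types and meets at most five layers.

Choose the sets $J_\mu$ pairwise disjoint, and let $J$ be their union. The size of $J$ is bounded independently of $n$. We can therefore split $I\setminus J$ into sets $I_v$, $v\in V(H)$, each of size at least $N/(2p)$. Put $A(i)=\{v\}$ for $i\in I_v$.

Join $v\in V(H)$ to $(s,c,i)$ exactly when $v\in A(i)$. Since every anchor set is independent in $H$,
$$\text{no vertex of }X\text{ is adjacent to both ends of an edge of }H.\tag{1}$$

**Hubs.** For each task $\mu$, choose a set $S_\mu$ of $r-t_\mu$ layers, none of which is equal or linked to a layer meeting $U_\mu$. This is possible because at most $5\cdot241$ of the $2r$ layers are excluded. For $j\in J_\mu$, put
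$$Q_j=\{(s,0,j):s\in S_\mu\},\qquad L_j=U_\mu\cup A(j).$$
The *hubs* $Q_j$ are pairwise disjoint. A pair of vertices of $X$ is *required* if it lies inside some $Q_j$, or joins $Q_j$ to $U_\mu$ where $j\in J_\mu$. We shall make every required pair an edge. Note that every required pair has an end in position $0$.

**Cells between linked layers.** We need an auxiliary graph, obtained by the usual greedy construction of hypergraphs without short cycles.

**Lemma 2.1.** *Let $Y_0,Y_1,Y_2,Y_3$ be disjoint copies of $I$. If $N$ is large, there are $4$-sets $E(i,v)$, one for each $i\in I$ and $v\in V(H)\setminus A(i)$, with the following properties.*

1. *$E(i,v)$ consists of the copy of $i$ in $Y_0$ and one vertex from the copy of $I_v$ in each of $Y_1,Y_2,Y_3$.*
2. *Any two of these sets share at most one vertex.*
3. *If $\Phi$ is the graph on $Y_0\cup\dots\cup Y_3$ formed by making each $E(i,v)$ a clique, then every triangle of $\Phi$ lies in some $E(i,v)$.*

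*Proof.* Choose the sets one at a time, keeping every vertex in at most $4p$ of them. This bound is automatic in $Y_0$. At most $N$ sets meet a given copy of $I_v$ in $Y_1$, $Y_2$, or $Y_3$. Hence at least $N/(2p)-N/(4p)=N/(4p)$ vertices of that copy lie in fewer than $4p$ sets.

The graph constructed so far has maximum degree at most $12p$. If $N/(4p)>3(12p+1)^2$, we can choose the three remaining vertices of $E(i,v)$ among these available vertices so that its four vertices have pairwise distance at least $3$. No new edge is then an old edge, and no new edge forms a triangle with two old edges. A triangle with two new edges lies in the new set. Thus properties 2 and 3 are preserved. ∎

For every type $\tau$, impose the following rules.

- **(R1)** Two vertices of different types among $\tau,\tau^1,\tau^2$ are adjacent exactly when they have the same index.
- **(R2)** Let $\sigma\ne\tau$ be a type in the layer of $\tau$. Then $V_\tau$ is completely joined to $V_{\sigma^1}\cup V_{\sigma^2}$, and $V_{\tau^1}$ is completely joined to $V_{\sigma^2}$. For $\ell=1,2$, the vertices $\tau^\ell_i$ and $\sigma^\ell_{i'}$ are adjacent exactly when $i\ne i'$.
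- **(R3)** The sets $V_\tau,V_{\tau^3},V_{\tau^4},V_{\tau^5}$ induce $\Phi$, with these sets as $Y_0,Y_1,Y_2,Y_3$.

These rules are consistent and demand at most one non-edge in any cell. Indeed, two linked layers are governed only by the rules of their unique common cluster, say that of $s$. If neither layer is $s$, only the pair with positions $(1,1)$ can be prescribed. If the layers are $s$ and the layer of $\tau^\ell$, only the pair with types $\tau,\tau^\ell$ can be prescribed to be a non-edge.

In a cell between linked layers, take the prescribed non-edge if there is one. Otherwise take the pair with positions $(2,2)$ as the non-edge. The other eight pairs are edges.

Every prescribed pair has an end in position $1$, so all the rules hold. By the choice of $S_\mu$, a required pair between linked layers lies inside a hub and has positions $(0,0)$. Hence it is an edge.

**The other cells.** Every cell has at least four pairs that are not required. The layers $0$ and $r$ are not linked. In each of the $N^2$ cells between them, choose *any* pair that is not required as the non-edge.

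Call two layers *close* if they are equal, linked, or the pair $\{0,r\}$. Each layer is close to at most $242$ layers. It remains to treat cells between layers that are not close.

Define the *class* $\kappa(i)$ of an index to be $\mu$ if $i\in J_\mu$, and $0$ if $i\notin J$. There are at most $3r^2$ classes. Represent the layers by $0,\dots,2r-1$. For $s<s'$, the *profile* of the cell between the triangles with layer and index $(s,i)$ and $(s',i')$ consists of
$$s,\quad s',\quad \kappa(i),\quad \kappa(i'),\quad\text{and whether }i=i'.$$
The profile determines which of the nine pairs of positions are required. For each profile with $s,s'$ not close, choose independently and uniformly a pair of positions that is not required. Use it as the non-edge in every cell with that profile.

This defines $G$. By construction,
$$Q_j\text{ is a clique, disjoint from }L_j\text{ and completely joined to }L_j.\tag{2}$$

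## §3. Large cliques of $G$

Call a pair of vertices of $X$ *free* if it is not required and its layers are not close. We use a first moment argument of the kind introduced by Erdős [6]. The number of profiles is bounded in terms of $r$, which makes the argument independent of $n$ and $H$.

**Proposition 3.1.** *The random choices can be made so that the following hold, whatever choices are made between layers $0$ and $r$.*

1. *If $j\in J_\mu$ and $y\in X\setminus(Q_j\cup U_\mu)$, then $y$ has more than $r/10$ non-neighbors in $Q_j$.*
2. *Every clique of $r-2$ vertices of $X$ has more than $0.9r$ vertices in some hub.*

*Proof.* For the first statement, recall that $Q_j$ has at least $r-6$ vertices, all in different layers. At most $242$ of them lie in layers close to that of $y$. A pair $yq$ with $q\in Q_j$ can be required only if $y$ lies in a hub of some task $\nu$ and $q\in U_\nu$. This happens for at most five vertices $q$.

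Thus at least $r-253$ of the pairs $yq$ are free. They belong to different profiles, so they are non-edges independently, each with probability at least $1/9$. The expected number of non-edges among them exceeds $r/10$ by at least $r/100$.

Hoeffding's inequality [10] says that a sum of at most $r$ independent indicator variables is at least $a$ below its mean with probability at most $e^{-2a^2/r}$. Therefore the probability that at most $r/10$ of these free pairs are non-edges is at most $e^{-r/5000}$.

This event is determined by $\mu$, the type of $y$, the class of its index, and whether that index equals $j$. There are at most $3r^2\cdot6r\cdot3r^2\cdot2=108r^5$ possibilities. Hence the probability that some such event occurs is at most
$$108r^5e^{-r/5000}<\tfrac12 .$$

For the second statement, note that the vertices of a clique in $X$ have distinct types. Let $K\subseteq X$ be any set of $r-2$ vertices of distinct types with at most $0.9r$ vertices in each hub. For each $y\in K$, at most $726$ vertices of $K$ lie in layers close to that of $y$, and at most $0.9r$ lie in a hub with $y$. At most $6(r-2)$ pairs of $K$ join a hub to the corresponding set $U_\mu$. So the number of free pairs in $K$ is at least
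$$\frac{r-2}{2}\,(r-3-726-0.9r)-6(r-2)\ \ge\ \frac{r^2}{25}.$$

Suppose that $d$ of these free pairs lie in cells of a given profile. They occupy different pairs of positions, since the types in $K$ are distinct. They are therefore all edges with probability at most $1-d/9\le e^{-d/9}$. By independence of the profiles, all free pairs of $K$ are edges with probability at most $e^{-r^2/225}$.

This event is determined by the types of the vertices of $K$, the classes of their indices, and which of the indices are equal. There are at most $(6r\cdot3r^2\cdot r)^r$ possibilities. Hence the probability that some such event occurs is at most
$$(18r^4)^r e^{-r^2/225}<\tfrac12 .$$

With positive probability none of the events of either kind occurs. They involve only free pairs, so they do not depend on the cells between layers $0$ and $r$. ∎

Fix random choices as in Proposition 3.1.

**Corollary 3.2.** *Let $K$ be a clique of $G$ with $r-1$ vertices. Then either $K\subseteq V(H)$, or there is $j\in J$ such that $K\subseteq Q_j\cup L_j$ and $|K\cap Q_j|>0.9r$.*

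*Proof.* If $K$ has two vertices in $H$, then $K\subseteq V(H)$ by (1). Otherwise $K$ has at least $r-2$ vertices in $X$, so $|K\cap Q_j|>0.9r$ for some $j\in J_\mu$.

Fewer than $r/10$ vertices of $Q_j$ lie outside $K$. The first part of Proposition 3.1 now gives $K\cap X\subseteq Q_j\cup U_\mu$. A vertex of $K\cap V(H)$ has a neighbor with index $j$, and so belongs to $A(j)$. ∎

**Corollary 3.3.** *If a set $W$ of $r$ vertices spans at most one non-edge, then $W\subseteq V(H)$ or $W\subseteq Q_j\cup L_j$ for some $j\in J$.*

*Proof.* Write $W=K\cup K'$, where $K$ and $K'$ are cliques of size $r-1$ sharing $r-2$ vertices. If one of them lies in $H$, then so does the other, by (1).

Otherwise Corollary 3.2 gives indices $j$ and $j'$ for $K$ and $K'$. The set $K\cap K'$ has more than $0.9r-1$ vertices in each of $Q_j$ and $Q_{j'}$. Distinct hubs are disjoint, so $j=j'$. ∎

For $j\in J_\mu$, define a *$j$-set* to be a subset of $L_j$ with $t_\mu$ vertices that spans at most one non-edge. In the next two sections we list all $j$-sets.

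## §4. The case when both ends of the non-edge lie in $X$

**Lemma 4.1.** *Let $j$ range over the indices of tasks of kinds* (a), (b), *and* (c)*. Every $j$-set spans exactly one non-edge, and this non-edge lies in $X$. For each non-edge $xy$ in $X$, there is exactly one pair $(j,W)$ such that $W$ is a $j$-set containing $x$ and $y$.*

*Proof.* For kind (a), the set $L_j=V_\tau$ is independent, and the $j$-sets are its pairs. This accounts once for each non-edge whose ends have the same type.

For the other two kinds we use a simple observation. In a disjoint union of triangles, a set spanning at most one non-edge has at most three vertices, and if it has three, it is one of the triangles.

For kind (b), the set $L_j$ consists of two layers. By the observation, a $j$-set is the union of one triangle from each layer. Every such union spans exactly one non-edge, namely that of its cell. This accounts once for each non-edge whose ends lie in different layers.

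For kind (c), rule (R1) shows that the types $\tau,\tau^1,\tau^2$ induce the disjoint triangles $B_i=\{\tau_i,\tau_i^1,\tau_i^2\}$. Likewise $\sigma,\sigma^1,\sigma^2$ induce the disjoint triangles $B'_i=\{\sigma_i,\sigma_i^1,\sigma_i^2\}$. Hence every $j$-set has the form $B_i\cup B'_{i'}$.

If $i\ne i'$, then by (R2) the only non-edge of this set is $\tau_i\sigma_{i'}$. If $i=i'$, the set spans the two non-edges $\tau_i^1\sigma_i^1$ and $\tau_i^2\sigma_i^2$, so it is not a $j$-set. This accounts once for each non-edge whose ends have different types in the same layer. ∎

## §5. The case when an end of the non-edge lies in $H$

**Lemma 5.1.** *Let $j$ range over the indices of tasks of kinds* (d) *and* (e)*. Every $j$-set spans exactly one non-edge. The non-edges that arise are those between $V(H)$ and $X$, and those of $H$ with no completion in $H$. Each arises from exactly one pair $(j,W)$ with $W$ a $j$-set.*

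*Proof.* For kind (e), the only $j$-set is $A(j)$. This accounts once for each non-edge of $H$ with no completion in $H$.

Consider the task of kind (d) belonging to $\tau$, and its index $j$ with $A(j)=\{v\}$. By (R3), $G[U_\mu]=\Phi$. Four vertices of $\Phi$ spanning at most one non-edge contain two triangles with a common edge. By Lemma 2.1 they form one of the sets $E(i,w)$. Two of these sets share at most one vertex, so no five vertices of $\Phi$ span at most one non-edge.

Every $j$-set therefore has the form $\{v\}\cup E(i,w)$. The three vertices of $E(i,w)$ outside $V_\tau$ have indices in $I_w$. If $w\ne v$, none of them is adjacent to $v$, which is impossible. So $w=v$.

Conversely, $E(i,v)$ is defined exactly when $v\notin A(i)$, that is, when $v\tau_i$ is a non-edge. In that case $v\tau_i$ is the only non-edge of $\{v\}\cup E(i,v)$. This accounts once for each non-edge between $V(H)$ and $X$. ∎

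*Proof of Theorem 1.* We have already noted that admissibility is necessary. For the converse, we show that $G$ is $r$-primitive.

Let $W\not\subseteq V(H)$ be a set of $r$ vertices spanning at most one non-edge. By Corollary 3.3, $W\subseteq Q_j\cup L_j$ for some $j\in J_\mu$. Lemmas 4.1 and 5.1 show that $L_j$ has no clique of size $t_\mu$. Hence $|W\cap L_j|\le t_\mu$. Since $|Q_j|=r-t_\mu$, the set $W$ is the union of $Q_j$ and a $j$-set, and it spans exactly one non-edge. As $H$ is $K_r$-free, so is $G$.

Conversely, by (2), the union of $Q_j$ and any $j$-set is a completion of the non-edge of that $j$-set. Thus the completions in $G$ are exactly these unions and the completions inside $H$. By Lemmas 4.1 and 5.1 and the admissibility of $H$, every non-edge of $G$ has exactly one completion.

Each vertex of $X$ has a non-neighbor of its own type. Each vertex of $H$ is nonadjacent to the hubs of kind (a). Hence $G$ has no dominating vertex, and $G$ is $r$-primitive.

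Finally, the cells between layers $0$ and $r$ allow at least $4^{N^2}$ choices, and these give distinct graphs on the same $n$ vertices. Since $N=n/(6r)-O(1)$, the number of isomorphism classes among them is at least
$$\frac{4^{N^2}}{n!}=2^{(1-o(1))n^2/(18r^2)}\ \ge\ 2^{n^2/(20r^2)}$$
for large $n$. ∎

## §6. The number of edges of an $r$-primitive graph

In this section $G$ is an arbitrary $r$-primitive graph on $n$ vertices, and $k=r-2\ge2$. To each $k$-clique $Q$ we associate a *line*, the set of common neighbors of $Q$. Lines belonging to different cliques are regarded as different.

Every line is independent, and every non-edge lies on exactly one line. In particular, two lines share at most one vertex. The counting below follows the argument of de Bruijn and Erdős [2] for linear spaces.

*Proof of Theorem 2.* Put $d=4e(G)/n$ and $D=d^k$. Every vertex lies in a non-edge and so has degree at least $k$. Hence $D\ge d\ge1$. Call a vertex *light* if its degree is at most $d$. There are at least $n/2$ light vertices, and each lies on at most $D$ lines. We claim that
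$$n\le10(4D)^k.\tag{3}$$
Suppose otherwise, so that in particular $n>160D^2$.

The lines through a light vertex cover all its non-neighbors. So one of them, say the line $\Lambda$ of the clique $Q$, contains at least $(n/2-1-d)/D>2D$ light vertices. A light vertex outside $\Lambda$ would have more than $D$ non-neighbors on $\Lambda$, lying on different lines through it. This is impossible, so all light vertices lie on $\Lambda$. Put $Z=V(G)\setminus\Lambda$.

**Claim 6.1.** *At most one vertex of $\Lambda$ is adjacent to all of $Z$.*

*Proof.* If there are two, then $Q$ is the only $k$-clique in $Z$. Take $q\in Q$. It is adjacent to all of $\Lambda$ and is not dominating, so it has a non-neighbor $z\in Z\setminus Q$. The completion of $qz$ contains a $(k+1)$-clique through $z$, which has at most one vertex on $\Lambda$. This gives a $k$-clique in $Z$ containing $z$, a contradiction. ∎

For each light vertex $u$ with a non-neighbor in $Z$, choose a line $\Lambda_u\ne\Lambda$ through $u$ with as many vertices in $Z$ as possible. By Claim 6.1 there are at least $n/2-1$ such vertices $u$. The lines $\Lambda_u$ are distinct, since $\Lambda_u$ meets $\Lambda$ only in $u$. Their defining cliques lie in $Z$, because $\Lambda$ is independent.

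If $|Z|\le4D$, it follows that $n/2-1\le(4D)^k$, contrary to our assumption.

If $|Z|>4D$, then each $\Lambda_u$ contains at least $(|Z|-d)/D\ge |Z|/(2D)>2$ vertices of $Z$. It therefore contains at least $|Z|^2/(16D^2)$ pairs from $Z$. No pair lies on two lines, so $n/2-1\le8D^2$, again a contradiction.

This proves (3). Thus $d^{k^2}\ge n/(10\cdot4^k)$, and since $k\ge2$ we obtain $d\ge n^{1/k^2}/4$. Therefore
$$e(G)=\frac{dn}{4}\ \ge\ \frac1{16}\,n^{1+1/(r-2)^2}.\qquad ∎$$

## References

[1] T. Bohman, M. Fonoberova, and O. Pikhurko, The saturation function of complete partite graphs, *J. Comb.* **1** (2010), 149–170.

[2] N. G. de Bruijn and P. Erdős, On a combinatorial problem, *Indag. Math.* **10** (1948), 421–423.

[3] Y.-C. Chen, Minimum $K_{2,3}$-saturated graphs, arXiv:1012.4152.

[4] J. Cooper, J. Lenz, T. D. LeSaulnier, P. S. Wenger, and D. B. West, Uniquely $C_4$-saturated graphs, *Graphs Combin.* **28** (2012), 189–197.

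[5] B. L. Currie, J. R. Faudree, R. J. Faudree, and J. R. Schmitt, A survey of minimum saturated graphs, *Electron. J. Combin.* (2021), Dynamic Survey DS19.

[6] P. Erdős, Some remarks on the theory of graphs, *Bull. Amer. Math. Soc.* **53** (1947), 292–294.

[7] P. Erdős, A. Hajnal, and J. W. Moon, A problem in graph theory, *Amer. Math. Monthly* **71** (1964), 1107–1110.

[8] A. Gyárfás, S. G. Hartke, and C. Viss, Uniquely $K_r^{(k)}$-saturated hypergraphs, *Electron. J. Combin.* **25**(4) (2018).

[9] S. G. Hartke and D. Stolee, Uniquely $K_r$-saturated graphs, *Electron. J. Combin.* **19**(4) (2012), P6.

[10] W. Hoeffding, Probability inequalities for sums of bounded random variables, *J. Amer. Statist. Assoc.* **58** (1963), 13–30.

[11] A. J. Hoffman and R. R. Singleton, On Moore graphs with diameters 2 and 3, *IBM J. Res. Develop.* **4** (1960), 497–504.

[12] L. Kászonyi and Zs. Tuza, Saturated graphs with minimal number of edges, *J. Graph Theory* **10** (1986), 203–210.

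[13] P. S. Wenger and D. B. West, Uniquely cycle-saturated graphs, *J. Graph Theory* **85** (2017), 94–106.
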